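\documentclass[12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\hat}{\widehat}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Hur}{\mathcal{H}^{\mathrm{ur}}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fg}{\mathfrak{g}}
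\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fG}{\mathfrak{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pl}{\hat{\mu}^{\mathrm{pl}}}
\newcommand{\cnt}{\hat{\mu}^{\mathrm{count}}}
\newcommand{\Clv}{C_{\mathrm{lv}}}
\newcommand{\Cwt}{C_{\mathrm{wt}}}
\newcommand{\disc}{\mathrm{disc}}
\newcommand{\EP}{\mathrm{EP}}
\newcommand{\step}[1]{\medskip\noindent\underline{Step #1}.}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ell}{Ell}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Sato--Tate theorem for families by a packing argument]{A short proof of the quantitative Sato--Tate theorem for families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a reductive group over a number field with discrete series at infinity. Shin and Templier proved that the Satake parameters of cohomological automorphic representations of $G$ of growing level or weight approach the Plancherel measure, with a power saving error term which is polynomial in the prime. We give a short proof of this theorem in its full generality. The original argument estimates $p$-adic orbital integrals, volumes of centralizers and the number of conjugacy classes separately. We replace these three estimates by one elementary packing argument in a Siegel set. The proof allows the level and the weight to vary together, and it applies at every unramified place.
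\end{abstract}

\maketitle

{\small\tableofcontents}

\section{Introduction}

In a large family of automorphic representations, the local components at a prime $p$ are expected to follow the Plancherel measure. For $\GL(2)$ this is due to Sarnak \cite{Sar87}, Serre \cite{Ser97} and Conrey--Duke--Farmer \cite{CDF97}, and for cohomological families on groups with discrete series it is due to Shin \cite{Shi12}. Arithmetic applications require $p$ to grow with the family, and so they require an error term with polynomial dependence on $p$.

Such an error term is the main theorem of Shin and Templier \cite[Thm.~1.3]{ST16}. From it they deduce the Sato--Tate theorem for families and, under hypotheses of functoriality, the symmetry type of the low-lying zeros of the associated $L$-functions. The purpose of this paper is to give a simpler proof of that theorem.

\subsection{The equidistribution theorem}\label{sub:intro-thm}

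In this subsection only, let $G$ be a split reductive group over $\Q$ with trivial center, such that $G(\R)$ has a compact maximal torus. Let $n\ge1$ and let $\xi$ be an irreducible algebraic representation of $G$ with regular highest weight $\lambda$. Its size is measured by
\begin{equation}\label{e:m(xi)}
m(\xi):=\min_{\alpha>0}\,\langle\lambda+\rho,\alpha^\vee\rangle .
\end{equation}
The family $\cF=\cF(n,\xi)$ consists of the discrete automorphic representations $\pi$ of $G(\A)$ for which $\pi_\infty\otimes\xi$ has nonzero relative Lie algebra cohomology. Each $\pi$ is counted $m_{\disc}(\pi)\dim(\pi^\infty)^{K(n)}$ times, where $K(n)$ is the principal congruence subgroup.

Let $\Hur(G(\Q_p))^{\le\kappa}$ be the span of the characteristic functions of the double cosets $G(\Z_p)\mu(p)G(\Z_p)$ with $\|\mu\|\le\kappa$. Here $\|\cdot\|$ is a Weyl invariant norm on cocharacters, fixed along with $G$. For $\phi_p$ in this space put $\hat\phi_p(\pi_p):=\tr\pi_p(\phi_p)$. We compare the average $\cnt_{\cF,p}(\hat\phi_p)$ of $\hat\phi_p(\pi_p)$ over $\pi\in\cF$ with the Plancherel integral $\pl_p(\hat\phi_p)=\phi_p(1)$.

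\begin{thm}\label{t:intro}
There are constants $B>0$ and $\Clv,\Cwt\ge1$ with the following property. Suppose that $\cF=\cF(n,\xi)$ is nonempty. Let $p\nmid n$ be a prime, let $\kappa\ge1$, and let $\phi_p\in\Hur(G(\Q_p))^{\le\kappa}$ satisfy $|\phi_p|\le1$. Then
\[
\cnt_{\cF,p}(\hat\phi_p)-\pl_p(\hat\phi_p)=O\bigl(p^{B\kappa}\,n^{-\Clv}\,m(\xi)^{-\Cwt}\bigr).
\]
The exponents and the implied constant depend only on $G$.
\end{thm}

Fixing $\xi$ or fixing $n$ gives the two parts of \cite[Thm.~1.3]{ST16}. The precise versions \cite[Thms.~9.16 and 9.19]{ST16} allow a number field, a group which need not be quasi-split, an arbitrary weight, several varying places, and a fixed test function at finitely many other places. They are proved below as Theorems \ref{t:level} and \ref{t:weight}.

\subsection{Outline of the proof and earlier work}

As in \cite{Shi12,ST16} we start from Arthur's formula for $L^2$-Lefschetz numbers \cite{Art89}. It expresses the trace of a Hecke operator $h$ on the family as a linear combination, over Levi subgroups $M$, of the sums
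\begin{equation}\label{e:intro-sum}
\sum_{\gamma}\pm\, a^M(\gamma)\,O^M_\gamma(h_M)\,\Phi_M(\gamma,\xi).
\end{equation}
Here $\gamma$ runs over the $\R$-elliptic conjugacy classes in $M(\Q)$. The three factors are the volume of a centralizer, an orbital integral over the finite ad\`eles, and a value of a stable discrete series character. The identity element of $G$ gives the main term, and the saving in $m(\xi)$ comes from $\Phi_M$. The difficulty is to bound everything else by a power of $p$.

Shin and Templier do this one factor at a time. The volumes are bounded through Gross's motives and Artin $L$-values \cite[\S6]{ST16}. The classes are counted using Galois cohomology and $z$-extensions \cite[\S8]{ST16}. The orbital integrals are bounded at fixed places by Shalika germs, in Kottwitz's Appendix~A, and uniformly in the place by an argument in the Bruhat--Tits building \cite[\S7]{ST16}. Appendix~B, by Cluckers, Gordon and Halupczok, gives a second proof of the uniform bound by motivic integration. Dalal's extension to individual discrete series \cite{Dal22} builds on the same estimates.

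We use none of these. The numbers $a^M(\gamma)O^M_\gamma(|h_M|)$ are nonnegative, and their \emph{sum} is at most a constant times an integral
\begin{equation}\label{e:intro-int}
\int_{M(\Q)\backslash M(\A)^1}\#\{\gamma\in M(\Q)\text{ elliptic}:\ x^{-1}\gamma x\in\cB\}\,dx ,
\end{equation}
where $\cB$ is a compact set of volume $p^{O(\kappa)}$. Cut a Siegel set into dyadic pieces of bounded diameter. By packing, each piece contributes $p^{O(\kappa)}$ to \eqref{e:intro-int}, even if all $\gamma$ are counted. To sum over the pieces we need some decay in the cusp. There all the relevant $\gamma$ lie in a proper parabolic subgroup. An elliptic $\gamma$ in this subgroup ceases to be semisimple when multiplied by almost any element of a suitable one-parameter unipotent group. So only a small proportion of the relevant $\gamma$ are elliptic, and this gives the decay.

The idea of estimating such integrals globally, without separating conjugacy classes, is due to Finis and Lapid \cite{FL11,FL16}. Finis and Matz \cite{FM21} applied it to Hecke operators on spherical forms for split groups. These are the earlier works closest to ours. They obtain bounds by $L^1$-norms, sharper than our Proposition \ref{p:global}, by means of the Bruhat decomposition and intertwining operators for the principal series. We do not use their results. What we add is an elementary proof of a cruder bound, and the deduction of the Shin--Templier theorem from it. The packing inequality is classical, and Step~1 in \S\ref{sub:cusp} is a standard device of reduction theory, cf.\ \cite{Art78}. The short lemmas of Section \ref{s:lemmas} adapt arguments of \cite{CC09,Shi12,ST16}, and are proved in full.

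\subsection{Notation}\label{sub:notation}

\begin{itemize}
\item $F$ is a number field of degree $f$, with ring of integers $\cO$ and profinite completion $\hat\cO$. The norm of a fractional ideal $\fa$ is $\N(\fa)$. All ideals are nonzero.
\item $G$ is a connected reductive group over $F$, with a fixed closed embedding $G\subset\GL_d$. Its center is $Z$.
\item We regard $F$-groups as $\Q$-groups by restriction of scalars, keeping the same letter. Thus $G(\Q)\subset\GL_d(F)$, and $G(\A^\infty)$ is the group of points in the finite ad\`eles of $F$. Rational parabolic and Levi subgroups are the same from both points of view. Dimensions over $F$ are written $\dim_F$.
\item For a reductive $\Q$-group $H$, $A_H$ is the maximal $\Q$-split central torus. We put $H_\infty:=H(\R)/A_H(\R)^0$ and $H_\A:=H_\infty\times H(\A^\infty)$. Then $H(\Q)$ is a lattice in $H_\A$.
\item $\xi$ is an irreducible algebraic representation of $G\times_\Q\C$, with highest weight $\lambda$ and central character $\omega_\xi$. We define $m(\xi)\ge1$ by \eqref{e:m(xi)}, and put $m(\xi):=1$ if $G$ is a torus.
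\end{itemize}
The letter $c$ denotes a positive integer which may change from one occurrence to the next. It may depend on $G$, on choices made once and for all, and on the restriction of $\omega_\xi$ to $A_G$, but not otherwise on $\xi$. The same goes for the constants in $\ll$ and $O(\cdot)$.

\subsection{Structure of the paper}

Section \ref{s:bg} states the three results on which the argument rests: Arthur's formula, the formula for stable discrete series characters, and the existence of Siegel sets. Section \ref{s:global} contains the packing argument. Section \ref{s:lemmas} treats the dependence on the level and on the weight. The theorems are deduced in Section \ref{s:main}.

\section{Background materials}\label{s:bg}

\subsection{Elliptic elements and measures}

Let $H$ be a connected reductive $\Q$-group. A maximal $\R$-torus $T\subset H$ is \emph{elliptic} if $T/A_H$ is $\R$-anisotropic, and $H$ is \emph{cuspidal} if it has such a torus. All such tori are conjugate under $H(\R)$. As in \cite[\S9]{ST16}, \emph{we assume throughout that $G$ is cuspidal}.

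For cuspidal $H$, let $q(H)$ be half the dimension of the symmetric space of $H_\infty$. We give $H_\infty$ the Euler--Poincar\'e measure, taken with positive sign. This is the Haar measure whose transfer to the inner form which is compact modulo $A_H(\R)^0$ has total mass equal to the size of a discrete series $L$-packet of $H(\R)$. We only need the fact that it is preserved by isomorphisms of real groups. Choose a Haar measure on $H(\A^\infty)$ and put
\[
\tau'(H):=\vol(H(\Q)\backslash H_\A).
\]
On $G(\A^\infty)$ we take a product measure giving volume one to hyperspecial subgroups.

Let $\Ell(H)$ be the set of $\gamma\in H(\Q)$ which lie in an elliptic maximal torus, and let $[\Ell(H)]$ be a set of representatives for its $H(\Q)$-conjugacy classes. For $\gamma\in\Ell(H)$ let $H_\gamma$ be the centralizer and $I=I^H_\gamma$ its identity component. Then $I$ is cuspidal and $A_I=A_H$. We put
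\[
a^H(\gamma):=\frac{\tau'(I)}{[H_\gamma(\Q):I(\Q)]},\qquad
O^H_\gamma(h):=\int_{I(\A^\infty)\backslash H(\A^\infty)}h(x^{-1}\gamma x)\,dx .
\]

\subsection{Arthur's formula}

Let $K'_\infty$ be the product of $A_G(\R)^0$ and a maximal compact subgroup of $G(\R)$. Write $\chi_{\EP}(\pi_\infty\otimes\xi)$ for the Euler characteristic of $H^*(\Lie G(\R),K'_\infty;\pi_\infty\otimes\xi)$. For $h\in C_c^\infty(G(\A^\infty))$ define
\begin{equation}\label{e:def-L}
\cL(h,\xi):=\frac{(-1)^{q(G)}}{\tau'(G)\dim\xi}\sum_\pi m_{\disc}(\pi)\,\chi_{\EP}(\pi_\infty\otimes\xi)\,\tr\pi^\infty(h).
\end{equation}
The sum is over the discrete automorphic representations on which $A_G(\R)^0$ acts by $\omega_\xi^{-1}$. It has finitely many nonzero terms.

From now on $M$ denotes one of the finitely many cuspidal Levi subgroups of $G$ containing a fixed minimal Levi subgroup, and $P=MN$ is a fixed rational parabolic subgroup with Levi factor $M$. Fix a good maximal compact subgroup $\mathbf K\subset G(\A^\infty)$. The constant term of $h$ is
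\begin{equation}\label{e:const-term}
h_M(y):=\delta_P(y)^{1/2}\int_{\mathbf K}\int_{N(\A^\infty)}h(k^{-1}yuk)\,du\,dk,\qquad y\in M(\A^\infty),
\end{equation}
where $dk$ has mass one and the measures are compatible with the Iwasawa decomposition. The function $\Phi_M$ is recalled in the next subsection.

\begin{thm}[{Arthur \cite[Thm.~6.1]{Art89}}]\label{t:arthur}
There are rational numbers $\epsilon_M$ depending only on $M$ and $G$, with $\epsilon_G=1$, such that for all $h$ and $\xi$,
\[
\cL(h,\xi)=\sum_M\frac{\epsilon_M}{\tau'(G)}\sum_{\gamma\in[\Ell(M)]}(-1)^{q(G)-q(I^M_\gamma)}\,a^M(\gamma)\,O^M_\gamma(h_M)\,\frac{\Phi_M(\gamma,\xi)}{\dim\xi}.
\]
\end{thm}

One has $\Phi_G(\gamma,\xi)=\tr\xi(\gamma)$. So the term with $M=G$ and $\gamma=z\in Z(\Q)$ is $\omega_\xi(z)h(z)$.

\subsection{Stable discrete series characters}\label{sub:char}

Let $T$ be an elliptic maximal torus of $M$. Let $\Omega$ be the complex Weyl group of $(G,T)$, and choose a system $R^+$ of positive roots containing the roots of $T$ in $N$. Let $R_M^+\subset R^+$ be the positive roots of $M$. These have absolute value one on $T(\R)$. The half sums of $R^+$ and $R^+_M$ are $\rho$ and $\rho_M$. For $t\in T(\R)$ we write $t^\mu=\mu(t)$, and we extend the homomorphism $\mu\mapsto|t^\mu|$ to $X^*(T)\otimes\Q$. Choose a $\Q$-rational character $\psi$ of $G$ and an integer $l\ge1$ such that $\psi=\omega_\xi^l$ on $A_G$.

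Let $\Theta_\xi$ be $(-1)^{q(G)}$ times the sum of the characters of the discrete series of $G(\R)$ having the infinitesimal and central characters of $\xi$. For $t\in T(\R)$ regular in $G$ put
\[
\Phi_M(t,\xi):=\bigl|\det(1-\Ad t\mid\Lie G/\Lie M)\bigr|^{1/2}\,\Theta_\xi(t).
\]

\begin{thm}[{Harish-Chandra, Arthur; see \cite[\S\S3--4]{GKM97}, \cite[\S4]{Art89}}]\label{t:char}
The function $\Phi_M(\cdot,\xi)$ extends continuously to $T(\R)$. For regular $t\in T(\R)$,
\[
\Theta_\xi(t)\prod_{\alpha\in R^+}(1-t^{-\alpha})=\sum_{w\in\Omega}n_w(t)\,t^{w(\lambda+\rho)-\rho},
\]
where the integers $n_w(t)$ have the following properties.
\begin{enumerate}[\rm(i)]
\item They are locally constant in $t$, and bounded in terms of $G$ alone.
\item $n_w(t)=0$ unless $|t^{w(\lambda+\rho)}|\le|\psi(t)|^{1/l}$.
\end{enumerate}
\end{thm}

In the language of \cite{GKM97}, each nonzero $n_w(t)$ is up to sign a stable discrete series constant $\bar c(x,\mu)$ of a subsystem of the real roots. Such a constant depends only on the chambers of $x$ and $\mu$, which gives (i). It vanishes unless $\mu(x)\le0$, which is (ii).

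\subsection{Reduction theory}\label{sub:red}

Let $P_0$ be a minimal rational parabolic subgroup of $G$, let $A_0\subset P_0$ be a maximal $\Q$-split torus, and let $\alpha_1,\dots,\alpha_r$ be the simple roots. By the theorem of Borel and Harish-Chandra (see \cite[\S8]{Art05}), there are compact sets $\omega\subset P_0(\A)$ and $K\subset G(\A)$ and a number $t_0>0$ such that $G(\A)=G(\Q)\,\omega A^+K$. Here $A^+$ is the set of $a\in A_0(\R)^0$ with $\alpha_i(a)\ge t_0$ for all $i$.

For $j\in\Z_{\ge0}^r$ choose $a_j\in A_0(\R)^0$ with $\alpha_i(a_j)=2^{j_i}$, and put $|j|:=\max(0,j_1,\dots,j_r)$. Modulo $A_G(\R)^0$, every $a\in A^+$ is within bounded distance of some $a_j$. Moreover $a^{-1}\omega a$ stays in a compact set. Hence there is a compact set $C\subset G_\A$ such that
\begin{equation}\label{e:siegel}
G_\A=\bigcup_{j\in\Z^r_{\ge0}}G(\Q)\,a_jC .
\end{equation}

\subsection{Denominators}

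For a closed $F$-subgroup $H\subset\GL_d$ and a fractional ideal $\fa$, consider the compact open set
\[
H[\fa]:=\{g\in H(\A^\infty):\ g-1\text{ and }g^{-1}-1\text{ lie in }\fa\Mat_d(\hat\cO)\}.
\]
For an integer $D\ge1$, the set $H[D^{-1}]$ consists of the $g$ such that $Dg$ and $Dg^{-1}$ are integral. Every compact subset of $H(\A^\infty)$ lies in one of these. Directly from the definition,
\begin{equation}\label{e:products}
H[\fa]H[\fb]\subset H[\fa+\fb+\fa\fb],\qquad xH[\fa]x^{-1}\subset H[D^{-2}\fa]\quad\text{for }x\in H[D^{-1}].
\end{equation}

\begin{lem}\label{l:denom}
Fix $H$, and let $D\ge1$ be an integer.
\begin{enumerate}[\rm(i)]
\item If $\varphi$ is a fixed regular function on the $\Q$-variety $H$, then $cD^c\varphi$ takes values in $\hat\Z$ on $H[D^{-1}]$.
\item For a left Haar measure, $\vol(H[D^{-1}])\ll D^{2fd^2}$.
\end{enumerate}
\end{lem}

\begin{proof}
The function $\varphi$ is a polynomial over $\Q$ in the coordinates of $g$ and $g^{-1}$ with respect to a $\Z$-basis of $\Mat_d(\cO)$. This gives (i). If $g,g'\in H[D^{-1}]$ are congruent modulo $D\Mat_d(\hat\cO)$, then $g^{-1}g'=1+g^{-1}(g'-g)$ is integral, and by symmetry so is its inverse. There are at most $D^{2fd^2}$ congruence classes, so that many cosets of the group $H[1]$ cover $H[D^{-1}]$.
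\end{proof}

\section{A global bound on elliptic orbital integrals}\label{s:global}

This section takes the place of the estimates for orbital integrals, volumes and conjugacy classes in \cite{ST16}. It is written for $G$, and will be applied with each $M$ in place of $G$. We put $\Gamma:=G(\Q)$.

\subsection{The main estimate}

\begin{prop}\label{p:global}
For all integers $D\ge1$,
\[
\sum_{\gamma\in[\Ell(G)]}a^G(\gamma)\,O^G_\gamma(\one_{G[D^{-1}]})\ll D^{2fd^2}(\log 2D)^r .
\]
\end{prop}

The decay in the cusp comes from the following lemma, proved in \S\ref{sub:cusp}.

\begin{lem}\label{l:cusp}
Fix a compact set $\cB_\infty\subset G_\infty$ and put $\cB_D:=\cB_\infty\times G[D^{-1}]$. There are a constant $c$ and a compact set $C'\subset G_\A$ such that, whenever $2^{|j|}>cD^c$,
\[
\#\bigl(\Ell(G)\cap a_j\cB_Da_j^{-1}\bigr)\ll 2^{-|j|}\,\#\bigl(\Gamma\cap a_j\cB_DC'a_j^{-1}\bigr).
\]
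\end{lem}

\begin{proof}[Proof of Proposition \ref{p:global}]
Denote the sum by $\Sigma$.

\step{1} Bound $\Sigma$ by an integral.

Fix an elliptic maximal torus $T$ and a compact neighborhood $V$ of $1$ in $G_\infty$. The elements $x^{-1}tx$, with $t\in T(\R)$ and $x\in V$, form a compact subset $\cT$ of $G_\infty$. If $t\in T(\R)$ has connected centralizer $I$, then
\[
\int_{I_\infty\backslash G_\infty}\one_{\cT}(x^{-1}tx)\,dx\ge\vol(I_\infty\backslash I_\infty V)>0,
\]
where $I_\infty=I(\R)/A_G(\R)^0$ carries its Euler--Poincar\'e measure. Only finitely many groups $I$ occur, since $I$ is determined by the set of roots which are trivial on $t$. Every $\gamma\in\Ell(G)$ is $G(\R)$-conjugate to such a $t$. So the orbital integral of $\one_\cT$ at $\gamma$ is bounded below by a positive constant independent of $\gamma$.

Consider the function on $\Gamma\backslash G_\A$ given by
\[
k(x):=\#\{\gamma\in\Ell(G):\ x^{-1}\gamma x\in\cT\times G[D^{-1}]\}.
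\]
By unfolding, the conjugacy class of $\gamma$ contributes to the integral of $k$ the product of $a^G(\gamma)O^G_\gamma(\one_{G[D^{-1}]})$ with the orbital integral of $\one_\cT$. All terms are nonnegative, so
\[
\Sigma\ll\int_{\Gamma\backslash G_\A}k(x)\,dx .
\]
Let $X_j$ be the image of $a_jC$ in $\Gamma\backslash G_\A$. By \eqref{e:products} we have $C(\cT\times G[D^{-1}])C^{-1}\subset\cB_{D'}$, with $D'=cD$ and a fixed compact set $\cB_\infty$. Therefore \eqref{e:siegel} gives
\begin{equation}\label{e:sum-j}
\Sigma\ll\sum_j\vol(X_j)\,\#\bigl(\Ell(G)\cap a_j\cB_{D'}a_j^{-1}\bigr).
\end{equation}

\step{2} Show that for every compact $\cB\subset G_\A$ and every $j$,
\begin{equation}\label{e:packing}
\vol(X_j)\,\#\bigl(\Gamma\cap a_j\cB a_j^{-1}\bigr)\le\vol(\cB C).
\end{equation}

Choose a measurable set $Y\subset a_jC$ which maps bijectively onto $X_j$. The translates $\gamma Y$ with $\gamma\in\Gamma\cap a_j\cB a_j^{-1}$ are disjoint and lie in $a_j\cB C$. Each has volume $\vol(X_j)$, and \eqref{e:packing} follows.

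\step{3} Sum over $j$.

The sets $\cB_{D'}C$ and $\cB_{D'}C'C$ have volume $O(D^{2fd^2})$, by \eqref{e:products} and Lemma \ref{l:denom}(ii). By \eqref{e:packing}, each term of \eqref{e:sum-j} is therefore $O(D^{2fd^2})$. For all but $O((\log2D)^r)$ values of $j$, Lemma \ref{l:cusp} applies, and then \eqref{e:packing} gives the better bound $O(2^{-|j|}D^{2fd^2})$. Since $\sum_j2^{-|j|}$ converges, the proposition follows.
\end{proof}

\subsection{Elliptic elements in the cusp}\label{sub:cusp}

Let $\fg\subset\Mat_d(F)$ be the Lie algebra of $G$. Fix a $\Q$-basis of $\fg$ consisting of weight vectors for $A_0$.

\begin{proof}[Proof of Lemma \ref{l:cusp}]
Put $a:=a_j$ and $L:=2^{|j|}$, and choose a simple root $\alpha$ with $\alpha(a)=L$. Let $Q\supset P_0$ be the maximal parabolic subgroup whose unipotent radical involves $\alpha$. Write $\mathfrak q$ and $\fu$ for the Lie algebras of $Q$ and of its unipotent radical. A weight $\beta$ of $A_0$ satisfies
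\begin{equation}\label{e:weights}
\beta(a)\ge1\ \text{ in }\Lie P_0,\qquad \beta(a)\ge L\ \text{ in }\fu,\qquad \beta(a)\le L^{-1}\ \text{ in }\fg/\mathfrak q .
\end{equation}
Let $\gamma$ belong to $E:=\Ell(G)\cap a\cB_Da^{-1}$.

\step{1} Show that $\gamma\in Q$.

Since $a$ is archimedean, we have $\gamma\in G[D^{-1}]$. By Lemma \ref{l:denom}(i), the nonzero matrix entries of $\Ad\gamma$ have absolute value at least $(cD^c)^{-1}$. On the other hand, the entries of $\Ad(a^{-1}\gamma a)$ at the real place are bounded. So an entry of $\Ad\gamma$ leading from the weight $\beta$ to the weight $\beta'$ is $O(\beta'(a)/\beta(a))$. If $\beta$ occurs in $\Lie P_0$ and $\beta'$ occurs in $\fg/\mathfrak q$, the entry is $O(L^{-1})$ by \eqref{e:weights}. It must then vanish, provided that the constant in the lemma is large enough. Thus $\gamma P_0\gamma^{-1}\subset Q$. The conjugate parabolic subgroups $Q$ and $\gamma^{-1}Q\gamma$ both contain $P_0$, so they are equal. Hence $\gamma\in Q$.

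\step{2} Show that $\gamma$ commutes with a nonzero element of $\fu$.

Suppose not. The Killing form identifies $\fg/\mathfrak q$ with the dual of $\fu$, so $\Ad\gamma$ has no nonzero fixed vector in $\fg/\mathfrak q$ either. Then $I^G_\gamma\subset Q$, and $Q$ contains an elliptic maximal torus $T$ of $G$. The character $\det(\Ad\mid\fu)$ of $Q$ is nontrivial, so it is nontrivial on the maximal torus $T$. It is defined over $\R$ and trivial on $A_G$. This is impossible, as $T/A_G$ is anisotropic.

\step{3} Find a basis vector $X\in\fu$ such that $\gamma\exp(tX)$ is semisimple for at most $d^2$ values of $t\in\Q$.

Let $\mathsf p$ be the minimal polynomial of the semisimple matrix $\gamma\in\GL_d(F)$. Its roots $\zeta$ are simple and nonzero. Let $e_\zeta\in\Mat_d(\overline F)$ be the projections onto the eigenspaces. A matrix $X$ commuting with $\gamma$ equals $\sum_\zeta e_\zeta Xe_\zeta$. By Step 2, one of the linear maps $X\mapsto e_\zeta Xe_\zeta$ is therefore nonzero on $\fu$. Choose a basis vector $X\in\fu$ on which it does not vanish.

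The unipotent radical of $Q$ acts trivially on the composition factors of the $Q$-module $F^d$. So $\gamma\exp(tX)$ has the same eigenvalues as $\gamma$. If it is semisimple, then
\[
\mathsf p(\gamma\exp(tX))=0 .
\]
The left side is a matrix polynomial in $t$ of degree at most $d^2$. We claim that it is not identically zero. Indeed the derivative of $(\gamma\exp(tX))^k$ at $t=0$ is $\sum_{i=1}^k\gamma^iX\gamma^{k-i}$, whence
\[
\frac{d}{dt}\Big|_{t=0}e_\zeta\,\mathsf p(\gamma\exp(tX))\,e_\zeta=\zeta\,\mathsf p'(\zeta)\,e_\zeta Xe_\zeta\ne0 .
\]

\step{4} Conclude the proof.

For a basis vector $X\in\fu$, let $E_X$ be the set of $\gamma\in E$ for which $X$ has the property of Step 3. These sets cover $E$. Consider the map
\[
E_X\times\{1,\dots,L\}\to\Gamma,\qquad(\gamma,t)\mapsto\gamma\exp(tX).
\]
If $(\gamma',t')$ has the same image as $(\gamma,t)$, then $\gamma\exp((t-t')X)=\gamma'$ is semisimple. So every fiber has at most $d^2$ elements.

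The element $a^{-1}\exp(tX)a$ has its finite component in $\exp(\hat\Z X)$. By \eqref{e:weights}, its real component lies in $\exp([0,1]X)$. Let $C'$ be the union of the compact sets $\exp([0,1]X)\times\exp(\hat\Z X)$ over all basis vectors $X$ of positive weight. Then the image of the map lies in $a\cB_DC'a^{-1}$, and
\[
L\cdot\#E_X\le d^2\,\#\bigl(\Gamma\cap a\cB_DC'a^{-1}\bigr).
\]
Summing over $X$ proves the lemma.
\end{proof}

\section{Lemmas on constant terms and characters}\label{s:lemmas}

\subsection{Dependence on the level}\label{sub:level}

Let $\fn$ and $\fd$ be ideals of $\cO$, which play the roles of level and denominator. Put $D:=\N(\fd)$, so that $\fd^{-1}\subset D^{-1}\cO$. Let $h\in C_c^\infty(G(\A^\infty))$ satisfy
\begin{equation}\label{e:h}
|h|\le\one_{G[\fn\fd^{-1}]}.
\end{equation}

\begin{lem}\label{l:const-term}
The function $h_M$ is supported in $M[(cD^c)^{-1}]$, and
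\[
|h_M|\ll D^c\,\N(\fn)^{-\dim_FN}.
\]
\end{lem}

\begin{proof}
By \eqref{e:products}, the integrand in \eqref{e:const-term} vanishes unless $yu\in P[D_1^{-1}\fn]$, where $D_1=cD$. The projection $P\to M$ and the character $\det(\Ad\mid\Lie N)$ are regular on $P$. So Lemma \ref{l:denom}(i) gives the assertion on the support, and shows that $\delta_P(y)\ll D^c$ when $h_M(y)\neq0$.

Fix $y$. By \eqref{e:products}, the $u$ with $yu\in P[D_1^{-1}\fn]$ lie in a single left translate of $N[D_1^{-2}\fn]$. The logarithm $u\mapsto-\sum_{i=1}^{d-1}(1-u)^i/i$ carries Haar measure on $N(\A^\infty)$ to Haar measure on $\Lie N(\A^\infty)$. It maps $N[D_1^{-2}\fn]$ into $\fb\Lambda$, where
\[
\fb:=(d!\,D_1^{2d})^{-1}\fn,\qquad\Lambda:=\Lie N(\A^\infty)\cap\Mat_d(\hat\cO).
\]
Since $\vol(\fb\Lambda)=\N(\fb)^{-\dim_FN}\vol(\Lambda)$, the bound follows.
\end{proof}

The next lemma is a version of \cite[Lem.~8.4]{ST16}.

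\begin{lem}\label{l:identity}
Let $\gamma\in\Ell(M)$. If $\gamma\ne1$ and $O^M_\gamma(h_M)\ne0$, then $\N(\fn)\le2^fD^2$.
\end{lem}

\begin{proof}
Being semisimple, $\gamma\in\GL_d(F)$ has an eigenvalue $\zeta\ne1$, which lies in a finite extension $F'$ of $F$. Some element $k^{-1}x^{-1}\gamma xuk$, with $k\in\mathbf K$, $x\in M(\A^\infty)$ and $u\in N(\A^\infty)$, belongs to $G[\fn\fd^{-1}]$. It has the same eigenvalues as $\gamma$ at every finite place. Therefore
\[
\zeta-1\in\fn\fd^{-1}\cO_{F'},\qquad\zeta^{-1}\in\fd^{-1}\cO_{F'} .
\]
The weight spaces of $A_M$ in $F^d$ are $\gamma$-stable $\Q$-subspaces. So all the conjugates of $\zeta$ over $\Q$ are eigenvalues of $\gamma$ on one such space. Now $\gamma$ is the product of an element of $A_M(\R)^0$, which acts on that space by a scalar, and an element of a compact subgroup of $M(\R)$. Hence these conjugates have a common absolute value $s$. Taking norms from $F'$ to $\Q$ gives $(1+s)^f\ge\N(\fn)/D$ and $s^{-f}\ge1/D$. It follows that $\N(\fn)\le 2^fD\max(1,s^f)\le2^fD^2$.
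\end{proof}

\subsection{Dependence on the weight}

We evaluate the character formula at a singular element by differentiation, as in Weyl's dimension formula. Compare \cite{CC09} and \cite[Lems.~6.10 and 6.11]{ST16}.

\begin{lem}\label{l:char}
Let $D\ge1$ be an integer, and let $\gamma\in\Ell(M)$ be $M(\A^\infty)$-conjugate to an element of $M[D^{-1}]$. Then
\[
\frac{|\Phi_M(\gamma,\xi)|}{\dim\xi}\ll D^c\,m(\xi)^{-\frac12(\dim G-\dim I^M_\gamma)} .
\]
\end{lem}

\begin{proof}
Use the notation of \S\ref{sub:char}, for a torus $T$ containing $\gamma$. Put
\[
R_\gamma^+:=\{\alpha\in R_M^+:\gamma^\alpha=1\},\qquad k:=|R^+_\gamma|,\qquad\Delta:=\prod_{\alpha\in R_M^+\smallsetminus R_\gamma^+}(1-\gamma^{-\alpha}).
\]
Then $\frac12(\dim G-\dim I^M_\gamma)=|R^+|-k$. For regular $t\in T(\R)$,
\[
\bigl|\det(1-\Ad t\mid\Lie G/\Lie M)\bigr|^{1/2}=\pm\,|t^{\rho-\rho_M}|\prod_{\alpha\in R^+\smallsetminus R_M^+}(1-t^{-\alpha}).
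\]
The sign is locally constant, since the product is the nonzero real number $\det(1-\Ad t^{-1}\mid\Lie N)$. Note that $\rho-\rho_M$ is real on $\Lie T(\R)$ and that $|t^{\rho_M}|=1$.

Choose an open convex cone in $\Lie T(\R)$ on which no root vanishes. For small $Y$ in this cone, $t=\gamma\exp Y$ is regular, and the sign and the integers $n_w(t)$ are constant. Theorem \ref{t:char} then reads
\[
\Phi_M(\gamma\exp Y,\xi)\,e^{\rho_M(Y)}\prod_{\alpha\in R_M^+}\bigl(1-\gamma^{-\alpha}e^{-\alpha(Y)}\bigr)=\sum_{w\in\Omega}b_w\,e^{\langle w(\lambda+\rho),Y\rangle},
\]
with constants $b_w$ of absolute value $|n_w|\,|\gamma^{w(\lambda+\rho)}|$. Letting $Y\to0$ in property (ii), we get $b_w\ll|\psi(\gamma)|^{1/l}$.

Replace $Y$ by $sY$, divide by $s^k$, and let $s\to0^+$. The left side has a limit, as $\Phi_M$ is continuous. The right side is $s^{-k}$ times an analytic function, so its limit is the $k$-th Taylor coefficient of that function:
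\[
\Phi_M(\gamma,\xi)\,\Delta\prod_{\alpha\in R^+_\gamma}\alpha(Y)=\frac1{k!}\sum_{w\in\Omega}b_w\,\langle w(\lambda+\rho),Y\rangle^k .
\]
This polynomial identity holds on an open subset of $\Lie T(\R)$, hence on $\Lie T(\C)$. Apply to it the operator $\prod_{\alpha\in R_\gamma^+}\partial_{\alpha^\vee}$. For an invariant Euclidean structure on $X_*(T)\otimes\R$, this operator is a positive multiple of $\Pi(\partial)$, where $\Pi=\prod_{\alpha\in R^+_\gamma}\alpha$. One has $\Pi(\partial)\Pi>0$, as for any nonzero real homogeneous polynomial, and there are finitely many possibilities for $R_\gamma^+$. Therefore
\[
|\Phi_M(\gamma,\xi)|\ll|\Delta|^{-1}\,|\psi(\gamma)|^{1/l}\,\max_{w\in\Omega}\prod_{\alpha\in R_\gamma^+}|\langle w(\lambda+\rho),\alpha^\vee\rangle| .
\]
The last product consists of $k$ of the factors in the Weyl dimension formula $\dim\xi\asymp\prod_{\alpha\in R^+}\langle\lambda+\rho,\alpha^\vee\rangle$. Each omitted factor is at least $m(\xi)$. So the product is $O(m(\xi)^{k-|R^+|}\dim\xi)$.

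It remains to bound $|\Delta|^{-1}$ and $|\psi(\gamma)|$. Up to sign, $|\Delta|^2$ is the lowest nonzero coefficient of the characteristic polynomial of $1-\Ad\gamma$ on the $\Q$-vector space $\Lie M$. Thus $|\Delta|^2$ and $\psi(\gamma)^{-1}$ are nonzero rational values of regular class functions on $M$, taken from a fixed finite list. By Lemma \ref{l:denom}(i), both have absolute value at least $(cD^c)^{-1}$.
\end{proof}

\section{Plancherel equidistribution with error bounds}\label{s:main}

\subsection{General test functions}

Define two positive integers by
\[
\Clv:=\min_{M\ne G}\dim_FN,\qquad \Cwt:=\min_{(M,\gamma)}\tfrac12\bigl(\dim G-\dim I^M_\gamma\bigr).
\]
The second minimum is over the pairs with $\gamma\in\Ell(M)$ and $I^M_\gamma\ne G$. This excludes exactly the pairs with $M=G$ and $\gamma$ central. An empty minimum is taken to be $1$.

\begin{thm}\label{t:general}
Let $\fn,\fd$ be ideals of $\cO$, and let $h\in C_c^\infty(G(\A^\infty))$ satisfy $|h|\le\one_{G[\fn\fd^{-1}]}$. Then
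\begin{align}
\cL(h,\xi)&=h(1)+O\bigl(\N(\fd)^c\,\N(\fn)^{-\Clv}\bigr),\label{e:main1}\\
\cL(h,\xi)&=\sum_{z\in Z(\Q)}\omega_\xi(z)h(z)+O\bigl(\N(\fd)^c\,\N(\fn)^{-\Clv}\,m(\xi)^{-\Cwt}\bigr).\label{e:main2}
\end{align}
If $G$ has no proper cuspidal Levi subgroup and $\N(\fn)>2^f\N(\fd)^2$, then $\cL(h,\xi)=h(1)$.
\end{thm}

\begin{proof}
Put $D:=\N(\fd)$. Lemma \ref{l:const-term} and Proposition \ref{p:global}, applied to $M$, give
\[
\sum_{\gamma\in[\Ell(M)]}a^M(\gamma)\,|O^M_\gamma(h_M)|\ll D^c\,\N(\fn)^{-\dim_FN}.
\]
For $M=G$ the right side is $D^c$. But by Lemma \ref{l:identity} the terms with $\gamma\ne1$ vanish unless $\N(\fn)\le2^fD^2$, so for these terms we may insert the factor $\N(\fn)^{-\Clv}$ after increasing $c$. Hence
\[
\sum_{(M,\gamma)\ne(G,1)}a^M(\gamma)\,|O^M_\gamma(h_M)|\ll D^c\,\N(\fn)^{-\Clv}.
\]
In every nonzero term $\gamma$ is conjugate into $M[(cD^c)^{-1}]$, by Lemma \ref{l:const-term}. Lemma \ref{l:char} then shows that $\Phi_M(\gamma,\xi)/\dim\xi$ is $O(D^c)$ in all cases, and $O(D^cm(\xi)^{-\Cwt})$ unless $M=G$ and $\gamma$ is central. Substituting in Theorem \ref{t:arthur} gives \eqref{e:main1} and \eqref{e:main2}. Under the hypotheses of the last assertion, Lemma \ref{l:identity} leaves only the term $(G,1)$.
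\end{proof}

\subsection{Families of automorphic representations}\label{sub:families}

We now describe the setting of \cite[\S\S8.1, 9.2, 9.3]{ST16}, viewing $G$ over $F$. Fix a flat affine group scheme $\fG$ of finite type over $\cO$ with generic fiber $G$, which is reductive at the finite places where $G$ is unramified. Put $K_v:=\fG(\cO_v)$. Fix also a Weyl invariant norm $\|\cdot\|$ on the real cocharacter space of a maximal torus of $G$ over $\overline F$. By conjugation it gives a norm for every maximal torus over every $\overline F_v$.

Let $v$ be an unramified place, with prime ideal $\fp_v$ and uniformizer $\varpi_v$, and let $A_v$ be a maximal split torus of $\fG$ over $\cO_v$. The space $\Hur(G(F_v))^{\le\kappa}$ is spanned by the characteristic functions of the sets $K_v\mu(\varpi_v)K_v$ with $\mu\in X_*(A_v)$ and $\|\mu\|\le\kappa$. The data of the problem are as follows.
\begin{itemize}
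\item $S=S_0\sqcup S_1$ is a finite set of finite places, with $G$ unramified at $S_1$. We put $q_{S_1}:=\prod_{v\in S_1}\N(\fp_v)$.
\item $\phi_{S_0}\in C_c^\infty(G(F_{S_0}))$ is fixed.
\item $\kappa\ge1$, and $\phi_{S_1}\in\bigotimes_{v\in S_1}\Hur(G(F_v))^{\le\kappa}$ satisfies $|\phi_{S_1}|\le1$. We put $\phi_S:=\phi_{S_0}\phi_{S_1}$.
\item $U$ is an open compact subgroup of $G(\A_F^{S,\infty})$. The main example, for an ideal $\fn$ prime to $S$, is
$K^{S,\infty}(\fn):=\prod_{v\notin S,\,v\nmid\infty}\ker\bigl(\fG(\cO_v)\to\fG(\cO_v/\fn\cO_v)\bigr)$.
\end{itemize}
The family $\cF$ gives to each discrete $\pi$ unramified at $S_1$ the weight
\[
a_\cF(\pi):=(-1)^{q(G)}\,m_{\disc}(\pi)\,\chi_{\EP}(\pi_\infty\otimes\xi)\,\dim(\pi^{S,\infty})^U\,\tr\pi_{S_0}(\phi_{S_0}).
\]
Its measure is normalized so that the identity term of the trace formula has coefficient one:
\[
\hat\mu_{\cF,S_1}(\hat\phi_{S_1}):=\frac{\vol(U)}{\tau'(G)\dim\xi}\sum_\pi a_\cF(\pi)\,\tr\pi_{S_1}(\phi_{S_1}).
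\]
Put $h:=\phi_S\one_U$. By \eqref{e:def-L} and by the Plancherel formula,
\begin{equation}\label{e:dictionary}
\hat\mu_{\cF,S_1}(\hat\phi_{S_1})=\cL(h,\xi),\qquad\pl_S(\hat\phi_S)=\phi_S(1)=h(1).
\end{equation}
Choose $b>0$ such that $|\langle\nu,\mu\rangle|\le b\|\mu\|$ for every cocharacter $\mu$ of a maximal torus and every weight $\nu$ of that torus in the representation $G\subset\GL_d$.

\begin{lem}\label{l:support}
Suppose that $U=K^{S,\infty}(\fn)$, or that $\fn=\cO$ and $U$ lies in a fixed compact subset of $G(\A^\infty)$. Then $h$ is supported in $G[\fn\fd^{-1}]$ for an ideal $\fd$ with $\N(\fd)\ll q_{S_1}^{b\kappa}$. The implied constant may depend on $\phi_{S_0}$ and on the compact subset.
\end{lem}

\begin{proof}
Choose an integer $c_0\ge1$ such that the entries of $c_0(g^{\pm1}-1)$, as functions of $g\in G$, lie in the coordinate ring of $\fG$. Then $c_0K_v\subset\Mat_d(\cO_v)$. These functions vanish at the identity, so $K^{S,\infty}(\fn)\subset G[c_0^{-1}\fn]$.

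Let $v\in S_1$. On $A_v$ we have $g=\sum_\nu\nu(g)e_\nu$, where the $e_\nu$ are the projections onto the weight spaces of $A_v$ in $F_v^d$. The entries of $c_0g$ restrict to elements of $\cO_v[X^*(A_v)]$, so each $c_0e_\nu$ is integral. It follows that $c_0^3\,\varpi_v^{\lfloor b\kappa\rfloor}g^{\pm1}$ is integral whenever $g\in K_v\mu(\varpi_v)K_v$ and $\|\mu\|\le\kappa$.

The support of $\phi_{S_0}$ and the fixed compact subset have bounded denominators, and $\fn$ is prime to $S$. So we can take $\fd=c_1\prod_{v\in S_1}\fp_v^{\lfloor b\kappa\rfloor}$ with a fixed integer $c_1$.
\end{proof}

\subsection{Level aspect}

\begin{thm}\label{t:level}
Fix $\phi_{S_0}$ and $\xi$, and take $U=K^{S,\infty}(\fn)$. There is a constant $B>0$ such that
\[
\hat\mu_{\cF,S_1}(\hat\phi_{S_1})-\pl_S(\hat\phi_S)=O\bigl(q_{S_1}^{B\kappa}\,\N(\fn)^{-\Clv}\bigr),
\]
uniformly in $S_1$, $\kappa$, $\phi_{S_1}$ and the ideal $\fn$ prime to $S$. If $G$ has no proper cuspidal Levi subgroup, then the left side is zero as soon as $\N(\fn)$ exceeds a fixed multiple of $q_{S_1}^{2b\kappa}$.
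\end{thm}

\begin{proof}
By Lemma \ref{l:support}, a fixed nonzero multiple of $h$ satisfies the hypothesis of Theorem \ref{t:general} with $\N(\fd)\ll q_{S_1}^{b\kappa}$. In view of \eqref{e:dictionary}, the two assertions follow from \eqref{e:main1} and from the last assertion of that theorem.
\end{proof}

\subsection{Weight aspect}

\begin{thm}\label{t:weight}
Suppose that $Z=1$. Fix $\phi_{S_0}$, and let $U$ be fixed, or more generally confined to a fixed compact subset of $G(\A^\infty)$. There is a constant $B>0$, depending only on $G$, such that
\[
\hat\mu_{\cF,S_1}(\hat\phi_{S_1})-\pl_S(\hat\phi_S)=O\bigl(q_{S_1}^{B\kappa}\,m(\xi)^{-\Cwt}\bigr),
\]
uniformly in $S_1$, $\kappa$, $\phi_{S_1}$ and $\xi$.
\end{thm}

\begin{proof}
Argue in the same way, using \eqref{e:main2} with $\fn=\cO$. Since $A_G=1$, no constant depends on $\xi$.
\end{proof}

\begin{rem}
The exponents $\Clv$ and $\Cwt$ are those obtained in the proofs of \cite[Thms.~9.16 and 9.19]{ST16}. The hypothesis $Z=1$ is also in force there in the weight aspect. In \cite[\S9.3]{ST16} the quantity $m(\xi)$ is defined without the shift by $\rho$, which only makes it smaller. Theorem \ref{t:weight} does not require $S_1$ to avoid the small residue characteristics excluded in \cite{ST16}.

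In the level aspect, \cite{ST16} works throughout under a lower bound for $\N(\fn)$ by a constant times a power of $q_{S_1}^\kappa$. We use such a bound only for the exact vanishing. The exponent $B$ of Theorem \ref{t:level} depends on $\xi$ only through the factor $|\psi(\gamma)|^{1/l}$ in the proof of Lemma \ref{l:char}. This factor is $1$ if $A_G=1$, and also if $\N(\fn)>2^f\N(\fd)^2$, by Lemma \ref{l:identity}. In both cases $B$ depends only on $G$.
\end{rem}

\subsection{The counting measure}

\begin{proof}[Proof of Theorem \ref{t:intro}]
Take $F=\Q$, $S_0=\emptyset$, $S_1=\{p\}$ and $U=K^{S,\infty}(n\Z)$. The highest weight of $\xi$ is regular. Hence an irreducible unitary $\pi_\infty$ for which $\pi_\infty\otimes\xi$ has nonzero cohomology is a discrete series representation, and then $\chi_{\EP}(\pi_\infty\otimes\xi)=(-1)^{q(G)}$; see \cite{VZ84} and \cite[\S6]{Art89}. So $a_\cF(\pi)$ is the multiplicity of \S\ref{sub:intro-thm}. Writing $v_\cF:=\hat\mu_{\cF,p}(\hat\one_{K_p})$ for the total mass, we have $\hat\mu_{\cF,p}=v_\cF\,\cnt_{\cF,p}$.

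Put $\varepsilon:=n^{-\Clv}m(\xi)^{-\Cwt}$. By \eqref{e:main2}, \eqref{e:dictionary} and Lemma \ref{l:support}, applied to $\phi_p$ and to $\one_{K_p}$,
\[
\hat\mu_{\cF,p}(\hat\phi_p)=\phi_p(1)+O(p^{c\kappa}\varepsilon),\qquad v_\cF=1+O(p^{c\kappa}\varepsilon).
\]
Each $\pi_p$ is unitary, with a single line of $K_p$-fixed vectors. Therefore $|\cnt_{\cF,p}(\hat\phi_p)|\le\|\phi_p\|_{L^1}$, which is $O(p^{c\kappa})$ by Lemmas \ref{l:support} and \ref{l:denom}(ii). We conclude that
\[
\cnt_{\cF,p}(\hat\phi_p)=\hat\mu_{\cF,p}(\hat\phi_p)+(1-v_\cF)\,\cnt_{\cF,p}(\hat\phi_p)=\phi_p(1)+O(p^{c\kappa}\varepsilon).\qedhere
\]
\end{proof}

\end{document}
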